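# Competing Bandits: A Short Proof that Better Algorithms Win

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two firms run bandit algorithms and compete for a stream of users, each learning only from the users it attracts. Aridor, Mansour, Slivkins and Wu showed that if users choose by a smooth randomized rule (SoftMax), then a slightly better algorithm eventually attracts each user with probability above one half, by a margin proportional to its rival's regret. We give a short proof, consisting of one limit, one pointwise inequality and one expectation. The key step is to couple the two firms' user counts so that they move together. The proof yields a better constant, and a brief further argument removes both technical assumptions of the theorem. We also point out a proviso that the original statement needs.

## 1 Introduction

A platform that learns from its users needs traffic in order to improve, and needs to improve in order to get traffic. Mansour, Slivkins and Wu (2018) modeled this feedback loop as a duopoly of multi-armed bandit algorithms, and Aridor, Mansour, Slivkins and Wu (2025, henceforth AMSW) developed the model further. Their central question is whether competition rewards better learning. Ours is: **how little does it take to prove that it does?**

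**The model: competition game.** Two *principals* commit to algorithms for the same bandit problem. *Agents* arrive one at a time, compute the Bayesian-expected reward offered by each principal, and choose between them via a *response function*. Algorithms are compared by their Bayesian instantaneous regret (BIR) when run alone.

**Theoretical results.** AMSW have one principal result for each of three response functions.

**(i)** Under HardMax, the greedy algorithm defeats any algorithm that deviates from it.

**(ii)** Under HardMax&Random, an algorithm with much smaller BIR wins all non-random agents.

**(iii)** Under SoftMax, an algorithm with slightly smaller BIR wins a majority.

Result (iii) is the hardest of the three, and it is the main theorem that we reprove (Theorem 4.5). We double its constant and drop its assumption that the better algorithm's BIR vanishes. Theorem 4.8 then drops the other technical assumption, a lower bound on the worse algorithm's BIR. We include brief proofs of (i) and (ii) for completeness. No lemma of AMSW is used.

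One correction is needed. As printed, the probability bound in (iii) can fail if the worse algorithm's BIR stays large relative to the interval on which the response function is smooth. Claim 4.6 identifies the exact range of parameters in which the printed bound is valid, and proves it throughout that range.

**Significance.** The earlier proof follows the market through two phases, with a time threshold, a Chernoff bound and an error term for each. Its goal is to show that the better principal has probably received almost as many agents as the rival. We avoid this goal. An agent's decision depends only on the *marginal* distributions of the two user counts, so we may choose their joint distribution. In the game, one principal's gain is the other's loss. In our coupling, they gain together, and the comparison reduces to the expectation of a product of independent factors.

## 2 Related work

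**Exploration and competition.** The model and results (i)–(iii) originate in Mansour et al. (2018). We follow the October 2024 arXiv version of AMSW, and our comments on statements and proofs refer to that version. Result (iii) is in its Section 4.4, with the proof in Appendix E.5. We are not aware of a different proof. Other work studies different models of competing learners, such as predictors trained on the users they attract (Ginart et al., 2020) and bandit platforms whose users play an equilibrium (Jagadeesan et al., 2022).

**Techniques.** Our tools are classical. Driving two coins by one uniform variable is the standard monotone coupling (Lindvall, 1992). Bounding an indicator by an exponential is the device behind the bounds of Bernstein and Chernoff. Appendix A.4 replaces independent summands one at a time, as in Lindeberg's method.

Several ideas come from AMSW. The first step of our main proof is a qualitative version of their first phase. They also compare user counts by stochastic dominance, in their results on biased tie-breaking and greedy modifications. Our proofs of (i) and (ii) are condensed versions of theirs. What we add is the use of the coupling in the SoftMax analysis, and the removal of the technical assumptions.

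## 3 The model in detail

**Principals and agents.** There is a finite set of arms, whose mean rewards $\mu_a\in[0,1]$ are drawn once from a common prior. Playing arm $a$ yields an independent Bernoulli reward with mean $\mu_a$. In round $t=1,2,\dots$, agent $t$ picks a principal $i\in\{1,2\}$, whose algorithm $\mathrm{alg}_i$ then makes one step. An algorithm sees only its own steps.

Let $\mathrm{rew}_i(n)$ be the Bayesian-expected reward of $\mathrm{alg}_i$ in its $n$-th step. Its BIR is
$$b_i(n)=\mathbb E[\max_a\mu_a]-\mathrm{rew}_i(n)\in[0,1].$$
The algorithm is *monotone* if $b_i$ is non-increasing. As in AMSW, the algorithms in Sections 4.3–4.5 do not depend on the time horizon, so we let the game run forever.

**Agent response.** Let $n_i(t)$ be the number of agents before $t$ who chose principal $i$. Agent $t$ knows $t$, the prior, both algorithms and the response function $f$, but observes nothing about earlier rounds. She computes
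$$\Delta_t=\mathbb E[\mathrm{rew}_1(n_1(t)+1)]-\mathbb E[\mathrm{rew}_2(n_2(t)+1)],$$
and chooses principal 1 with probability $p_t=f(\Delta_t)$, using a fresh coin. Thus each $p_t$ is a deterministic number, and the agents' choices are independent.

The function $f:[-1,1]\to[0,1]$ is non-decreasing and has one of three forms, where $\epsilon_0\in(0,\frac12)$.

- **HardMax:** $f=0$ on $[-1,0)$ and $f=1$ on $(0,1]$.
- **HardMax&Random:** $f=\epsilon_0$ on $[-1,0)$ and $f=1-\epsilon_0$ on $(0,1]$.
- **SoftMax:** $f$ takes values in $[\epsilon_0,1-\epsilon_0]$ and $f(0)=\frac12$. Moreover, $c_0\le f'\le c_0'$ on $[-\delta_0,\delta_0]$, for some constants $c_0,c_0',\delta_0>0$.

## 4 Theoretical results

The main theorem is proved in full in Section 4.4. The remaining proofs are in Appendix A.

### 4.1 Preliminaries

Write $B_i(t)=\mathbb E[b_i(n_i(t)+1)]$. Then
$$\Delta_t=B_2(t)-B_1(t),\qquad\text{and}\qquad B_2(t)\ge b_2(t)\ \text{ if }\mathrm{alg}_2\text{ is monotone}.\tag{1}$$
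For a monotone algorithm, let $L_i=\lim_n b_i(n)$.

**The coupling.** Let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$, and set
$$X_t=\sum_{s<t}\mathbf 1\{U_s<p_s\},\qquad Y_t=\sum_{s<t}\mathbf 1\{U_s<1-p_s\}.\tag{2}$$
Then $X_t$ is distributed as $n_1(t)$, and $Y_t$ as $n_2(t)$. Hence $B_1(t)=\mathbb E[b_1(X_t+1)]$ and $B_2(t)=\mathbb E[b_2(Y_t+1)]$.

**Fractional arguments.** AMSW write conditions of the form $b_1(x)<c$ for non-integer $x$. We read this as "$b_1(m)<c$ for all integers $m\ge x$". For monotone algorithms, this follows from the condition under either rounding convention.

### 4.2 HardMax response function

BayesGreedy always plays an arm with the largest posterior mean. In this subsection, assume as in AMSW that posterior means of distinct arms never tie. An algorithm *deviates starting from step* $n_0$ if $n_0$ is the first step at which, with positive probability, it plays a different arm than BayesGreedy would on the same history.

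**Theorem 4.1.** *Consider HardMax with $f(0)=\frac12$. Let $\mathrm{alg}_1$ be BayesGreedy, and let $\mathrm{alg}_2$ deviate starting from step $n_0$. Then $p_t=1$ for all $t\ge n_0$.*

The reason is that $X_t\ge Y_t$ in the coupling, while $Y_t$ never takes $\mathrm{alg}_2$ past its first mistake.

### 4.3 HardMax with random agents

**Definition 4.2.** $\mathrm{alg}_1$ *BIR-dominates* $\mathrm{alg}_2$ from step $n_0$ if $b_1(\epsilon_0n/2)<b_2(n)/2$ for all $n\ge n_0$.

**Theorem 4.3.** *Consider HardMax&Random and two monotone algorithms. Suppose $\mathrm{alg}_1$ BIR-dominates $\mathrm{alg}_2$ from step $n_0$, and $b_2(n)>4e^{-\epsilon_0n/12}$ for all $n\ge m_0$. Then $p_t=1-\epsilon_0$ for all $t\ge\max\{n_0,m_0\}$.*

Here the random agents alone give $\mathrm{alg}_1$ enough data, so no coupling is needed.

### 4.4 SoftMax response function

**Definition 4.4.** $\mathrm{alg}_1$ *weakly BIR-dominates* $\mathrm{alg}_2$ if there are $\alpha,\beta\in(0,\frac12)$ and an integer $n_0\ge1$ such that
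$$b_1(m)<(1-\alpha)\,b_2(n)\qquad\text{for all integers } n\ge n_0,\ \ m\ge(1-\beta)n.\tag{3}$$

AMSW make two technical assumptions. One is that $b_1(n)\to0$. The other is that $b_2(n)\ge\frac4\alpha\exp(-\frac n{12}\min\{\epsilon_0,\frac18\})$ for large $n$. We need only the following consequence of the second:
$$b_2(n)\ge e^{-n/96}\qquad\text{for all large }n.\tag{4}$$

**Theorem 4.5 (main theorem).** *Consider SoftMax and two monotone algorithms that satisfy (3) and (4). Then for all large $t$,*
$$\Delta_t\ge\tfrac12\alpha\,b_2(t)\qquad\text{and}\qquad p_t\ge\tfrac12+c_0\min\{\delta_0,\ \tfrac12\alpha\,b_2(t)\}.$$

*Proof.* **A limit.** Since $p_s\in[\epsilon_0,1-\epsilon_0]$, both counts $n_i(t)$ tend to infinity almost surely. By bounded convergence $\Delta_t\to L_2-L_1$, which is non-negative by (3). As $f$ is non-decreasing and continuous at $0$, we have $\liminf p_t\ge\frac12$.

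**An inequality.** Let $z=2^{1/\beta}$. For all integers $x,y\ge0$,
$$b_1(x+1)\le(1-\alpha)\,b_2(y+1)+z^{\,n_0+(1-\beta)y-x}.\tag{5}$$
If the exponent is non-negative, this holds because $b_1\le1$. Otherwise $x>(1-\beta)(y+n_0)$, so (3) gives $b_1(x+1)<(1-\alpha)b_2(y+n_0)\le(1-\alpha)b_2(y+1)$.

**An expectation.** Put $(x,y)=(X_t,Y_t)$ in (5) and take expectations. By independence of the $U_s$,
$$B_1(t)\le(1-\alpha)B_2(t)+z^{n_0}\prod_{s<t}\varphi(p_s),\qquad\text{where }\ \varphi(p)=\mathbb E\Big[z^{(1-\beta)\mathbf 1\{U_1<1-p\}-\mathbf 1\{U_1<p\}}\Big].$$
The function $\varphi$ is continuous and non-increasing, and $\varphi(\frac12)=\frac12(z^{-\beta}+1)=\frac34$. Hence $\varphi(p_s)\le\frac45$ for all but finitely many $s$. By (1), there is a constant $C$ such that for all $t$,
$$\Delta_t\ge\alpha\,b_2(t)-C\,(4/5)^t.\tag{6}$$
Since $\frac45<e^{-1/96}$, (4) shows that the last term is eventually at most $\frac12\alpha b_2(t)$. The bound on $p_t$ follows because $f$ is non-decreasing and $f(x)\ge\frac12+c_0x$ on $[0,\delta_0]$. ∎

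**The printed form of the theorem.** AMSW derive $\Delta_t\ge\frac14\alpha b_2(t)$, which Theorem 4.5 improves in all cases. From this they conclude that for all large $t$,
$$p_t\ge\tfrac12+\tfrac14c_0\,\alpha\,b_2(t).\tag{7}$$
That last step uses the slope bound on $f$, which is available only on $[-\delta_0,\delta_0]$. Theorem 4.5 gives (7) at once when $b_2(n)\to0$, with $\frac12$ in place of $\frac14$. The general situation is as follows.

**Claim 4.6.** *Assume the hypotheses of Theorem 4.5.*

*(a) If $\alpha L_2\le4\delta_0$, then (7) holds for all large $t$.*

*(b) If $\alpha L_2>4\delta_0$, then (7) fails in every round for some SoftMax function with the same constants. This case can occur under all the assumptions of AMSW.*

**Remark 4.7 (why the coupling matters).** The earlier proof discards the event $n_1(t)\le(1-\beta)n_2(t)$, bounding its probability by less than $e^{-t/8}$. In the actual game this event is more likely than that.

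Indeed, suppose $b_2(n)\to0$, so that $p_t\to\frac12$. Then every sequence of choices has probability $2^{-t}e^{o(t)}$, uniformly over sequences. Let $\theta=\frac{1-\beta}{2-\beta}$, and count the sequences with $n_1(t)=\lfloor\theta(t-1)\rfloor$. By Stirling's formula, the event has probability at least $e^{-(D+o(1))t}$, where
$$D=\mathrm{KL}(\theta\,\|\,\tfrac12)\le(1-2\theta)^2<\min\{\beta^2,\tfrac19\}.$$
This slip is harmless if $b_2$ decays subexponentially. For small $\beta$, however, the probability exceeds the assumed lower bound on $b_2(t)$, so discarding the event does not cover the theorem's full range. Under the coupling, the rate in (6) does not depend on $\beta$.

### 4.5 Extensions

Inequality (6) was derived without (4). It shows that principal 1 can be at a disadvantage only by a summable amount. This is enough to remove (4) altogether.

**Theorem 4.8.** *Consider SoftMax and two monotone algorithms that satisfy (3). Then $\Delta_t\ge(\alpha-o(1))\,b_2(t)$. Consequently, Theorem 4.5 and Claim 4.6(a) hold without assumption (4).*

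## 5 Conclusions

Under SoftMax, monotonicity and weak BIR-dominance suffice for the better algorithm to win a majority in every late round. The proof rests on the fact that agents see only the marginal distributions of the user counts. It would be interesting to know what survives when agents observe signals about past performance, since their choices are then no longer independent.

## References

G. Aridor, Y. Mansour, A. Slivkins and Z. S. Wu (2025). Competing bandits: The perils of exploration under competition. *ACM Transactions on Economics and Computation* 13(1). arXiv:2007.10144.

A. Ginart, E. Zhang, Y. Kwon and J. Zou (2020). Competing AI: How does competition feedback affect machine learning? arXiv:2009.06797.

M. Jagadeesan, M. I. Jordan and N. Haghtalab (2022). Competition, alignment, and equilibria in digital marketplaces. arXiv:2208.14423.

T. Lindvall (1992). *Lectures on the Coupling Method.* Wiley.

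Y. Mansour, A. Slivkins and Z. S. Wu (2018). Competing bandits: Learning under competition. *ITCS 2018*, LIPIcs 94, 48:1–48:27. arXiv:1702.08533.

## Appendix A: Remaining proofs for Section 4

### A.1 HardMax: proof of Theorem 4.1

Let $H_n$ be the history of BayesGreedy after $n$ steps. Then $\mathrm{rew}_1(n)=\mathbb E\big[\max_a\mathbb E[\mu_a\mid H_{n-1}]\big]$, which is non-decreasing in $n$ by the conditional Jensen inequality.

The two algorithms agree before step $n_0$, so $\mathrm{rew}_1(n)=\mathrm{rew}_2(n)$ for $n<n_0$. At step $n_0$ they have identically distributed histories, and with positive probability $\mathrm{alg}_2$ plays an arm whose posterior mean is strictly below the maximum. So $\gamma:=\mathrm{rew}_1(n_0)-\mathrm{rew}_2(n_0)>0$.

By symmetry and induction, $p_t=\frac12$ for $t<n_0$. Now let $t\ge n_0$, and suppose $p_s=1$ for $n_0\le s<t$. In (2) we have $X_t\ge Y_t$, and $Y_t$ is binomial with parameters $(n_0-1,\frac12)$. Therefore
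$$\Delta_t\ge\mathbb E[\mathrm{rew}_1(Y_t+1)-\mathrm{rew}_2(Y_t+1)]=2^{1-n_0}\gamma>0,$$
and $p_t=1$. ∎

### A.2 HardMax&Random: proof of Theorem 4.3

Fix $t\ge\max\{n_0,m_0\}$. Every integer $m\ge1$ satisfies
$$b_1(m)\le\tfrac12b_2(t)+2^{\epsilon_0t/2-m},$$
by BIR-dominance if $m\ge\epsilon_0t/2$, and by $b_1\le1$ otherwise. Take $m=n_1(t)+1$. Since $p_s\ge\epsilon_0$, we have $\mathbb E[2^{-m}]=\frac12\prod_{s<t}(1-p_s/2)\le e^{-\epsilon_0t/2}$. So by (1),
$$\Delta_t\ge\tfrac12b_2(t)-(2/e)^{\epsilon_0t/2}\ge\tfrac12b_2(t)-e^{-\epsilon_0t/12}>0.\qquad∎$$

### A.3 The printed bound: proof of Claim 4.6

**(a)** If $\alpha L_2<4\delta_0$, then eventually $\frac14\alpha b_2(t)\le\delta_0$, and Theorem 4.5 gives (7). If $\alpha L_2=4\delta_0$, then eventually $\Delta_t\ge2\delta_0$. Since $f'(\delta_0)>0$, we get $p_t\ge f(2\delta_0)>\frac12+c_0\delta_0$. The right side of (7) tends to $\frac12+c_0\delta_0$, so (7) holds eventually.

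**(b)** The given response function satisfies $\frac12+c_0\delta_0\le f(\delta_0)<f(1)\le1-\epsilon_0$. So we can pick $\delta_1\in(\delta_0,\alpha L_2/4)$ with $c_0\delta_1\le\frac12-\epsilon_0$. The function
$$\tilde f(x)=\tfrac12+c_0\max\{-\delta_1,\min\{x,\delta_1\}\}$$
is SoftMax with the same constants. It never exceeds $\frac12+c_0\delta_1$, which is less than the right side of (7) for every $t$.

For an example, take two arms, with $\mu_1$ uniform on $[0,1]$ and $\mu_2=1/\sqrt2$. Either arm can be best. Posterior means never tie, because that of arm 1 is rational. Also $\mathbb E[\max_a\mu_a]=\frac34$.

Let $\mathrm{alg}_2$ always play arm 1, so that $b_2\equiv\frac14$. In step $n$, let $\mathrm{alg}_1$ play arm 1 with probability $1/n$ and act greedily otherwise. The expected reward $g(n)\ge\frac12$ of its greedy choice is non-decreasing, by Jensen's inequality. It tends to $\frac34$, because arm 1 is played infinitely often almost surely. Hence $\mathrm{rew}_1(n)=\frac12+(1-\frac1n)(g(n)-\frac12)$ is non-decreasing and $b_1(n)\to0$. All assumptions of AMSW hold with $\alpha=\beta=\frac14$, and any $\delta_0<\frac1{64}$ falls under case (b). ∎

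### A.4 No technical assumptions: proof of Theorem 4.8

Let $\kappa_s=\max\{1,(1-p_s)/p_s\}$. By (6) and the upper bound on $f'$, we have $p_s\ge\frac12-O((4/5)^s)$, so $\prod_s\kappa_s$ converges. Fix $\eta>0$, and choose $\tau\ge n_0$ with $\prod_{s\ge\tau}\kappa_s\le1+\eta$. For $t>\tau$, let $M_i=n_i(t)-n_i(\tau)$. Note that $n_1(t)\ge M_1$ and $n_2(t)+1\le M_2+\tau$.

For any $u\ge v\ge0$,
$$(1-p_s)\,u+p_s\,v\le\kappa_s\,[\,p_s\,u+(1-p_s)\,v\,].$$
For $p_s\ge\frac12$ this follows from $u\ge v$, and for $p_s<\frac12$ it holds term by term. So replacing one Bernoulli$(p_s)$ summand of $M_1$ by a Bernoulli$(1-p_s)$ summand costs a factor of at most $\kappa_s$ in the expectation of any non-negative, non-increasing function. Replacing all summands in turn gives
$$B_1(t)\le\mathbb E[b_1(M_1+1)]\le(1+\eta)\,\mathbb E[b_1(M_2+1)].$$

Let $K=\lceil\tau/\beta\rceil$. If $M_2\ge K$, then $M_2\ge(1-\beta)(M_2+\tau)$. In that case (3) gives $b_1(M_2+1)\le(1-\alpha)\,b_2(M_2+\tau)\le(1-\alpha)\,b_2(n_2(t)+1)$. Therefore
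$$B_1(t)\le(1+\eta)\big[(1-\alpha)B_2(t)+\Pr[M_2<K]\big].$$

It remains to show that $\Pr[M_2<K]=o(B_2(t))$. The odds $(1-p_s)/p_s$ lie in $[\epsilon_0,1/\epsilon_0]$. So for each fixed $k$, as $t\to\infty$,
$$\frac{\Pr[M_2=k]}{\Pr[M_2=0]}=\sum_{\substack{S\subseteq\{\tau,\dots,t-1\}\\|S|=k}}\ \prod_{s\in S}\frac{1-p_s}{p_s}=\Theta(t^k).$$
Hence $\Pr[M_2<K]=O(1/t)\Pr[M_2=K]$. On the other hand, $B_2(t)\ge b_2(K+\tau)\Pr[M_2=K]$, and the constant $b_2(K+\tau)$ is positive by (3).

It follows that $\limsup B_1(t)/B_2(t)\le(1+\eta)(1-\alpha)$. Since $\eta$ was arbitrary, (1) gives $\Delta_t\ge(\alpha-o(1))\,b_2(t)$. ∎
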